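\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\T}{\mathbb{T}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\inn}{in}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\tmon}{\trop_{\mathrm{mon}}}

\title[Subschemes of the universal tropicalization]{Subschemes of the universal tropicalization:\\ Skew fields and the analytic Hilbert scheme}
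\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the closed subschemes of the universal tropicalization of an affine variety that are defined by tropical ideals. After zero-dimensional components are removed, each is the tropicalization of a left ideal over a canonical valued skew field. This skew field is commutative exactly when the underlying matroid has no non-Pappus minor. As a consequence, the Berkovich analytification of any projective Hilbert scheme is the space of tropical subschemes without this minor. Using valuations of higher rank, we then show that for a fixed Hilbert polynomial the same condition decides relative realizability in a single finite embedding. The condition cannot be dropped: there are smooth hypersurfaces without lines whose tropical schemes contain a line in every re-embedding.
\end{abstract}
\maketitle
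\tableofcontents

\section{Introduction}

\subsection{Context of this work}

A subvariety of $X$ tropicalizes to a subvariety of the tropicalization of $X$, but this assignment is neither injective nor surjective. For instance, a smooth tropical cubic surface can contain infinitely many lines \cite{PV}. Deciding which tropical subobjects lift is the \emph{relative realizability problem}. Obstructions are known for curves in surfaces \cite{BK,BS}, and there is an algorithm for curves in a plane \cite{BG}. Friedenberg and Mincheva put this problem first among the intended applications of their tropical adic spaces \cite[Section~1.1]{FM22}: a tropical theory with enough algebraic structure should recognize the subobjects that lift, and should count them correctly.

The subobjects in tropical scheme theory \cite{GG16} are given by the tropical ideals of Maclagan and Rinc\'on. Already in the plane, some of these are realizable over no field \cite[Example~2.8]{MR18}. For points, the situation becomes simple in the limit over all embeddings. Payne showed that this limit is the Berkovich analytification \cite{Pay09}. J.~and N.~Giansiracusa gave it a scheme structure, the \emph{universal tropicalization}, which also sees the higher rank points of the adic space \cite{GG22}. A linear version appears in \cite{BKKUV}, and the points and spectra of tropical algebras are studied further in \cite{FM26,Son26,Tan26}. For subschemes we know of no corresponding theorem. One can tropicalize the classical Hilbert scheme \cite{AN}, but this starts from the realizable objects and does not characterize them tropically.

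Here we prove such a theorem, in every dimension and over every infinite valued field. The axioms of a tropical ideal turn out to force linear coordinates, but they do not force these coordinates to commute.

The closest earlier work in method is that of B\'erczi, Geh\'er, Imolay, Lov\'asz, Padr\'o, and Schwarcz \cite{BGILPS}. They show that a finite connected matroid is representable over a skew field if and only if it has all iterated tensor products with $U_{2,3}$. Draisma and Rinc\'on \cite{DR} had already used tensor products of matroids, following Las Vergnas, to obstruct tropical ideals. We find a tensor structure inside the tropical ideal itself, and we recover from it a canonical skew field, its valuation, and an ideal. Our construction of the skew field is modeled on Cohn's description of its elements by linear systems \cite{Coh06} and on Bergman's closure operators on free modules \cite{Ber19}.

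\subsection{Constructions and results}

Let $S$ be a totally ordered idempotent semifield, such as $\B$ or $\T$. Let $K$ be an infinite field with a valuation $K\to S$, and let $A$ be a finitely generated $K$-algebra that is a domain. In the universal tropicalization of $\Spec A$, every nonzero element of $A$ is a monomial. It is cut out by the ideal $I_A$ of tropicalized $K$-linear relations among these elements. We call a tropical ideal containing $I_A$ a \emph{universal tropical ideal}.

Such an ideal is \emph{saturated} if it does not have finite colength in a strictly larger one. For a classical ideal, this says that there are no zero-dimensional components, isolated or embedded. We call a tropical ideal \emph{Pappian} if its underlying matroid does not have the nine-element non-Pappus matroid as a minor.

\begin{theorem}[The classification of tropical subschemes]\label{thm:main}
Every universal tropical ideal on $A$ has finite colength in a unique saturated one. Let $I$ be saturated.
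\begin{enumerate}
\item There are a valued skew field $D$ over $K$ and a left ideal $J\subseteq D\otimes_KA$ such that $I=\trop(J)$.
\item The pair $(D,J)$ can be chosen so that every other such pair is obtained from it by a unique isometric extension of scalars.
\item For this choice, $D$ is commutative if and only if $I$ is Pappian.
\end{enumerate}
\end{theorem}

The left ideals that occur are exactly those whose quotient has no nonzero submodule of finite dimension over $D$. Saturation is necessary; see Example~\ref{ex:vamos}.

For a projective scheme $X\subseteq\PP^n_K$, we define tropical subschemes using the universal tropicalization of the affine cone. Finite subschemes of $X$ are then included, because their cones are curves.

\begin{theorem}[Theorem~\ref{thm:hilb}]
Let $K$ be complete for a real valuation. The Berkovich space $\Hilb_P(X)^{\mathrm{an}}$ is homeomorphic to the space of Pappian tropical subschemes of $X$ with Hilbert polynomial $P$.
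\end{theorem}

In particular, if $K$ is algebraically closed and $X$ has finitely many subschemes with Hilbert polynomial $P$, then it has the same number of Pappian tropical ones. The bijection holds for every $S$, so it also accounts for the adic points of the Hilbert scheme. It concerns points and topology, and we do not address non-reduced structure on the Hilbert scheme.

Higher rank is essential in the proof of the next result, although its statement involves only real valuations and finitely many variables. For a finite set $F$ of polynomials in $x=(x_0,\dots,x_n)$, re-embed the cone over $X$ by adding a coordinate $y_f=f$ for each $f\in F$.

\begin{theorem}[Theorem~\ref{thm:finite}]\label{intro:finite}
Let $S=\T$, and fix $X$ and a Hilbert function $h$ with polynomial $P$. There is a finite set $F$ with the following property. Suppose that a Pappian tropical ideal $\cI\subseteq\T[x,y]$ contains the tropicalized ideal of the re-embedded cone, and that $\cI\cap\T[x]$ is homogeneous with Hilbert function $h$. Then the variety of $\cI\cap\T[x]$ in the tropical torus is the tropicalization of a subscheme of $X$ with Hilbert polynomial $P$, defined over a valued extension of $K$.
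\end{theorem}

Conversely, every subscheme with Hilbert function $h$ gives such an $\cI$. We thus obtain a necessary and sufficient tropical condition for relative realizability (Corollary~\ref{coro:relative}). The proof is by compactness and gives no bound on $F$.

Finally, we ask whether the noncommutative objects affect classical counts.

\begin{theorem}[Theorems~\ref{thm:cubic} and~\ref{thm:phantom}]
Let $K$ be algebraically closed. A smooth cubic surface has exactly $27$ tropical subschemes with the Hilbert polynomial of a line, and all are Pappian.

Suppose also that $K$ is complete for a nontrivial real valuation, and that $m\geq6$ is invertible in $K$. Then some smooth hypersurfaces of degree $m$ in $\PP^4$ contain no line over any field extension, but have a tropical subscheme with the Hilbert function of a line.
\end{theorem}

For these hypersurfaces, Theorem~\ref{intro:finite} fails for every $F$ if the word ``Pappian'' is deleted.

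\subsection{Organization of the paper}

Section~\ref{sec:prelim} fixes notation for valuated matroids and universal tropical ideals. In Section~\ref{sec:sat} we show that, for a saturated ideal, multiplication produces independent copies of any finite set. In Section~\ref{sec:skew} we use these copies to construct the skew field and prove Theorem~\ref{thm:main}. Sections~\ref{sec:hilb} and~\ref{sec:finite} treat Hilbert schemes and finite embeddings, and Section~\ref{sec:lines} treats lines. The two appendices contain a computation with the non-Pappus matroid and a degree bound.

\section{Preliminaries}\label{sec:prelim}

Throughout, $S$ is a totally ordered idempotent semifield, written multiplicatively, so that addition is the maximum. We allow $S=\B$, and we identify $\T$ with $(\mathbb R_{\geq0},\max,\cdot)$. We fix an infinite field $K$ with a valuation $|\cdot|:K\to S$.

A \emph{valued skew field over $K$} is a skew field $D$ containing $K$ in its center, with a multiplicative extension $|\cdot|:D\to S$ satisfying $|d+d'|\leq\max(|d|,|d'|)$. Vector spaces over $D$ are left vector spaces.

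\subsection{Basics of tropical linear spaces}

Let $E$ be a set. A \emph{tropical linear space} on $E$ is an $S$-module $I$ of finite sums $\varphi=\sum_{e\in E}\varphi_e\chi^e$ that satisfies the elimination axiom: if $\varphi,\psi\in I$ and $\varphi_e=\psi_e\neq0$, then some $\omega\in I$ has $\omega_e=0$ and $\omega\leq\varphi+\psi$, with equality in every coordinate where $\varphi$ and $\psi$ differ. A \emph{tropical ideal} in a monoid semiring is an ideal that is a tropical linear space on the set of monomials.

We write $I|_{E'}$ for the set of elements supported on $E'\subseteq E$. For finite $E'$ it is the set of vectors of a valuated matroid. We use the following standard facts; see \cite{MT01} and \cite[Section~2.1]{MR18}.

\smallskip\noindent\textbf{(L1)} The nonzero elements of $I$ of minimal support are its \emph{circuits}. They generate $I$, and each is determined up to a scalar by its support. Their supports are the circuits of a finitary matroid on $E$, whose rank and closure we denote by $\rho$ and $\cl$.

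\smallskip\noindent\textbf{(L2)} If $I\subseteq I'$, then the matroid of $I'$ is a quotient of that of $I$. So $\rho-\rho'$ is nonnegative and increasing on sets of finite $\rho$-rank. If $\rho(E')=\rho'(E')<\infty$, then $I|_{E'}=I'|_{E'}$ by (L1).

\smallskip\noindent\textbf{(L3)} Let $y\notin\cl(W)$. Contracting $\cl(W)$ in $\cl(W,y)$ leaves a valuated matroid of rank one. This gives a function $z\mapsto[z:y]_W\in S$ on $\cl(W,y)$, which we call the \emph{ratio}. It is the unique function that vanishes on $\cl(W)$, equals $1$ at $y$, and is such that $\max_z\varphi_z[z:y]_W$ is zero or attained twice for all $\varphi\in I|_{\cl(W,y)}$. By uniqueness,
\[
[z:y]_W[y:y']_W=[z:y']_W,\qquad [z:y]_{W'}=[z:y]_W,
\]
where the second equality holds if $\cl(W)\subseteq\cl(W')$ and $y\notin\cl(W')$. A circuit with support $\{z,y_1,\dots,y_r\}$ is proportional to
\begin{equation}\label{eq:circuit}
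\chi^z+\sum_i\,[z:y_i]_{\{y_j\,:\,j\neq i\}}\,\chi^{y_i}.
\end{equation}

\smallskip\noindent\textbf{(L4)} Let $(v_e)_{e\in E}$ be vectors over a valued skew field $D$. Tropicalize a relation $g:\sum g_ev_e=0$ to $\sum|g_e|\chi^e$. These elements span a tropical linear space, whose circuits come from the relations of minimal support.

The usual proof of (L4) does not use commutativity. Indeed, choose a minimal relation $c$ supported in the support of $g$. Scale it on the left so that $|c_e|\leq|g_e|$ for all $e$ and $c_e=g_e\neq0$ for some $e$. The tropicalization of $g$ is then the sum of those of $c$ and $g-c$, so by induction it is a sum of tropicalized minimal relations. Applying this to a difference of two minimal relations gives circuit elimination.

\smallskip
Two sets $U,U'$ of finite rank are \emph{skew} if $\rho(U\cup U')=\rho(U)+\rho(U')$. Subsets of skew sets are skew. Hence $U\cap\cl(W\cup U')\subseteq\cl(W)$ for all $W\subseteq U$.

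\subsection{Universal tropical ideals}

Let $A$ be a commutative $K$-algebra that is a domain. Let $S[A]$ be the monoid semiring of the multiplicative monoid $A\setminus\{0\}$. For a left ideal $J\subseteq D\otimes_KA$, let $\trop(J)\subseteq S[A]$ be the tropical linear space that (L4) attaches to the vectors $\bar f\in(D\otimes A)/J$, for $f\in A\setminus\{0\}$. It is an ideal, and it is unchanged by isometric extension of $D$. For $D=K$ and $J=0$ we get the ideal $I_A$, whose bend relations define the universal tropicalization of $\Spec A$ \cite{GG22}.

\begin{defi}
A \emph{universal tropical ideal on $A$} is a tropical ideal $I\subseteq S[A]$ containing $I_A$. A \emph{realization} of $I$ is a pair $(D,J)$ as above with $I=\trop(J)$.
\end{defi}

We regard $0\in A$ as a loop of the matroid of $I$. Since $I\supseteq I_A$, every flat is a $K$-subspace of $A$, and $z\mapsto[z:y]_W$ is an ultrametric $K$-seminorm. In particular, $[z:y]_W$ does not change if elements of $\cl(W)$ are added to $y$ or $z$. Since $I$ is an ideal,
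\begin{equation}\label{eq:mult}
a\cl(W)\subseteq\cl(aW)\quad\text{and}\quad\rho(aW)\leq\rho(W)\qquad\text{for all }a\in A.
\end{equation}
From now on, $U$ and $V$ denote finite-dimensional $K$-subspaces of $A$.

\section{The saturation of a universal tropical ideal}\label{sec:sat}

\begin{defi}
An inclusion $I\subseteq I'$ of universal tropical ideals has \emph{colength} $\sup_V(\rho(V)-\rho'(V))$. We say that $I$ is \emph{saturated} if no strict inclusion $I\subsetneq I'$ has finite colength. We say that $I$ is \emph{movable} if for all $U$ and $V$ there is an $a\in A$ with
\[
\rho(aV+U)=\rho(V)+\rho(U).
\]
A left ideal $J\subseteq D\otimes A$ is \emph{saturated} if $(D\otimes A)/J$ has no nonzero submodule of finite dimension over $D$.
\end{defi}

For $a,z\in A^m$, write $a\cdot z=\sum a_jz_j$. If $I$ is movable, then by induction on $m$ there is an $a\in A^m$ with
\begin{equation}\label{eq:generic}
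\rho(a\cdot V^m+U)=m\rho(V)+\rho(U).
\end{equation}
We call $a$ \emph{generic for $V$} if this holds with $U=0$.

In the rest of this section $A$ is finitely generated. Our goal is the following theorem.

\begin{theorem}\label{thm:sat}
Let $I$ be a universal tropical ideal on $A$.
\begin{enumerate}
\item The ideal $I$ is saturated if and only if it is movable.
\item It has finite colength in a unique saturated universal tropical ideal $I^\sharp$. If $I$ is Pappian, then so is $I^\sharp$.
\item If $I=\trop(J)$, then $I$ is saturated if and only if $J$ is.
\end{enumerate}
\end{theorem}

Classically, one would choose a function that avoids the associated primes. We replace this step by a Noetherian induction.

Write $A$ as a quotient of $R=K[x_1,\dots,x_n]$ with $n\geq1$, and let $R_d$ be the space of forms of degree $d$. A \emph{graded system} $\cM$ consists of matroids $\cM_d$ on the sets $R_d$, whose flats are subspaces and which satisfy $a\cl(W)\subseteq\cl(aW)$ for every form $a$. Write $\cM\leq\cM'$ if $\cl(W)\subseteq\cl'(W)$ for all $W$. For $t\in R_1$, let $(\cM:t)_d$ be the pullback of $\cM_{d+1}$ along multiplication by $t$. Then $\cM:t$ is a graded system, and $\cM\leq\cM:t$.

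Fix a basis of $R_1$ and a monomial order. The monomials lying in the closure of the smaller monomials of the same degree span a monomial ideal $\inn(\cM)$. The remaining monomials of degree $d$ form a basis of $\cM_d$. If $\cM\leq\cM'$, then $\inn(\cM)\subseteq\inn(\cM')$, and equality in degree $d$ implies $\cM_d=\cM'_d$. So graded systems satisfy the ascending chain condition.

\begin{lemma}\label{lem:regular}
For every graded system $\cM$ there is a $t\in R_1$ with $(\cM:t)_d=\cM_d$ for all large $d$.
\end{lemma}
\begin{proof}
Call such a $t$ \emph{good} for $\cM$. Since $K$ is infinite, there is an infinite set $\Theta\subseteq R_1$, any $n$ elements of which form a basis. We show that all but finitely many $t\in\Theta$ are good.

Let $\cM$ be a maximal counterexample, and choose distinct $t_1,\dots,t_n\in\Theta$ that are not good for it. Each $\cM:t_i$ is strictly larger than $\cM$. So some $t\in\Theta$ is good for every $\cM:t_i$ but not for $\cM$. In large degrees we have
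\[
\cM:t\ \leq\ (\cM:t_i):t\ =\ \cM:t_i.
\]
Form initial ideals in the basis $t_1,\dots,t_n$. Then $t_i\inn(\cM:t)_d\subseteq\inn(\cM)$ for all $i$ and all large $d$. As $\inn(\cM:t)$ is finitely generated, it agrees with $\inn(\cM)$ in large degrees. Hence $t$ is good for $\cM$, a contradiction.
\end{proof}

Let $A_{\leq d}$ be the image in $A$ of the polynomials of degree at most $d$. A universal tropical ideal $I$ gives a graded system, in which $\cM_d$ is the pullback to $R_d$ of the matroid of $I$ contracted by $A_{\leq d-1}$. Its rank is
\[
h(d)=\rho(A_{\leq d})-\rho(A_{\leq d-1}).
\]
By (L2), universal tropical ideals on $A$ therefore also satisfy the ascending chain condition.

\begin{prop}\label{prop:enlarge}
Every universal tropical ideal $I$ has finite colength in a universal tropical ideal $I'$ with the following properties.
\begin{enumerate}
\item If $I'=I$, then $I$ is movable.
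\item If $I$ is Pappian, then so is $I'$.
\item If $I=\trop(J)$, then $I'$ has the same rank function as $\trop(J')$ for some left ideal $J'\supseteq J$.
\end{enumerate}
\end{prop}
\begin{proof}
If $\rho(A)<\infty$, take the unit ideal. Otherwise, apply Lemma~\ref{lem:regular} to the graded system of $I$. This gives $t$ and $d_0$ such that $t^kR_d$ has rank $h(d)$ in $\cM_{d+k}$ for all $k\geq0$ and $d\geq d_0$. Since $\rho(A)=\infty$, the image of $t$ in $A$ is nonzero.

For $k\geq0$ and $e\geq1$, let $I_{k,e}$ be the set of $\varphi\in S[A]$ such that $\chi^{t^k}\varphi$ agrees with an element of $I$ in all coordinates outside $A_{\leq k-e}$. Apart from loops, it is obtained from $I$ by contraction and restriction. So it is a tropical linear space, with rank function
\[
\rho_{k,e}(V)=\rho(t^kV+A_{\leq k-e})-\rho(A_{\leq k-e}).
\]
Since $I$ is an ideal, we have
\[
I\subseteq I_{k,e+1}\subseteq I_{k,e}\subseteq I_{k+1,e},\qquad
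\chi^aI_{k,e+j}\subseteq I_{k,e}\quad\text{for }0\neq a\in A_{\leq j}.
\]
Put $I'=\bigcap_e\bigcup_kI_{k,e}$. By (L2), both limits stabilize on each finite subset of $A$. Hence $I'$ is a universal tropical ideal containing $I$. Up to loops, each finite restriction of its matroid is a minor of the matroid of $I$, which proves (2).

Adjoin $t^kR_0,\dots,t^kR_d$ to $A_{\leq k-1}$ in turn. The step $t^kR_j$ raises the rank by at least the rank of $t^kR_j$ in $\cM_{j+k}$. Therefore
\[
\rho_{k,e}(A_{\leq d})\geq\rho_{k,1}(A_{\leq d})\geq\sum_{j=d_0}^dh(j)\geq\rho(A_{\leq d})-\rho(A_{\leq d_0-1}).
\]
So $I\subseteq I'$ has finite colength.

Suppose that $I'=I$, and fix $U$ and $V$. For some $e$ we have $\rho_{k,e}(V)=\rho(V)$ for all large $k$. If $k$ is so large that $U\subseteq A_{\leq k-e}$, then submodularity and \eqref{eq:mult} give $\rho(t^kV+U)=\rho(V)+\rho(U)$. This proves (1).

For (3), let $J_{k,e}=\{g: t^kg\in J+D\otimes A_{\leq k-e}\}$. The image of $D\otimes V$ modulo $J_{k,e}$ has dimension $\rho_{k,e}(V)$. These subspaces satisfy the same inclusions as the $I_{k,e}$, so we may take $J'=\bigcap_e\bigcup_kJ_{k,e}$.
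\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sat}]
Suppose that $I_1$ is movable and that the rank function of another universal tropical ideal $I_2$ satisfies $\rho_2\geq\rho_1-c$. If $a\in A^m$ is generic for $V$ with respect to $I_1$, then
\[
m\rho_2(V)\geq\rho_2(a\cdot V^m)\geq m\rho_1(V)-c.
\]
Letting $m$ grow gives $\rho_2\geq\rho_1$. In particular, movable ideals are saturated. The converse is Proposition~\ref{prop:enlarge}(1), so (1) holds.

The colength of $\trop(J)\subseteq\trop(J')$ is $\dim_DJ'/J$. So $J$ is saturated if $\trop(J)$ is. The converse follows from parts (3) and (1) of the proposition. This proves (3).

Iterating $I\mapsto I'$ gives an ascending chain, which stabilizes at a movable ideal. This proves (2), except for uniqueness.

Let $I$ have colength at most $c$ in two movable ideals $I_1$ and $I_2$. By the first paragraph, they have the same matroid. Let $\gamma_1\in I_1$ and $\gamma_2\in I_2$ be circuits with the same support $C$, where $|C|\geq2$. Take $m>c$, and let $a\in A^m$ be generic for the span of $C$. In their common matroid, $\bigcup_ja_jC$ is the direct sum of the circuits $a_jC$. Its rank for $I$ is at most $m(|C|-1)+c<m|C|$, so it supports a nonzero $\varphi\in I$. A nonzero block of $\varphi$ is proportional to both $\chi^{a_j}\gamma_1$ and $\chi^{a_j}\gamma_2$. Thus $\gamma_1$ and $\gamma_2$ are proportional, and $I_1=I_2$.
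\end{proof}

\begin{example}\label{ex:vamos}
An ideal that is not saturated need not have a realization. Let $S=\B$, let $A=K[x_1,\dots,x_8]$, and let $\fm=(x_1,\dots,x_8)$. On subspaces of $\fm/\fm^2$, let $r=\min(\dim,4)$, except that $r=3$ on the five coordinate subspaces given by the circuit-hyperplanes of the V\'amos matroid. These five meet pairwise in dimension at most $2$, so $r$ defines a matroid, known as the $q$-analogue of the V\'amos matroid. Put
\[
\rho(V)=r(\text{image of }V\cap\fm)+\dim V/(V\cap\fm).
\]
The nullity $\dim V-\rho(V)$ is an increasing supermodular function of $V\cap\fm$ with increments at most $1$, so $\rho$ defines a matroid on $A$.

Multiplication by $a\notin\fm$ preserves $\rho$. For $a\in\fm$, the rank $\rho(aV)$ is either identically zero or equal to $\dim V/(V\cap\fm)$. Since $\fm$ is a flat, multiplication preserves closure in both cases. The unions of circuits therefore form a universal tropical ideal. It has the V\'amos matroid as a restriction, so it is realizable over no skew field \cite{Ing71}.\hfill$\diamondsuit$
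\end{example}

\section{The skew field of a movable ideal}\label{sec:skew}

In this section $A$ is any $K$-algebra that is a domain, and $I$ is a movable universal tropical ideal on $A$. We prove parts (1)--(3) of Theorem~\ref{thm:main} for $I$. Together with Theorem~\ref{thm:sat}, this proves Theorem~\ref{thm:main}. For the unit ideal we take $(D,J)=(K,A)$, so assume that $1$ is not a loop.

\subsection{Closure and ratios on free modules}

The following lemma is the only place where we compare different choices of independent copies of $V$.

\begin{lemma}\label{lem:transfer}
Let $a\in A^m$ be generic for $V$, and let $b\in A^m$ be arbitrary. Let $W\subseteq V^m$ and $y,z\in V^m$.
\begin{enumerate}
\item If $a\cdot z\in\cl(a\cdot W)$, then $b\cdot z\in\cl(b\cdot W)$.
\item If $a\cdot z\in\cl(a\cdot W,a\cdot y)$ and $b\cdot y\notin\cl(b\cdot W)$, then $a\cdot y\notin\cl(a\cdot W)$ and
\[
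[a\cdot z:a\cdot y]_{a\cdot W}=[b\cdot z:b\cdot y]_{b\cdot W}.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
We first show that both statements hold for any pair $(a,b)$ such that $b\cdot V^m$ is skew to $\Delta=(a-b)\cdot V^m$. Flats are subspaces and $a\cdot w-b\cdot w\in\Delta$ for $w\in V^m$, so we may put
\[
G=\cl(a\cdot W\cup\Delta)=\cl(b\cdot W\cup\Delta).
\]
By skewness, $G\cap b\cdot V^m\subseteq\cl(b\cdot W)$. This gives (1). In (2), it shows that neither $b\cdot y$ nor $a\cdot y$ lies in $G$. By (L3), both ratios can then be computed relative to $G$, where they agree.

Now let $a$ be generic. Choose $c\in A^m$ satisfying \eqref{eq:generic} with $U=a\cdot V^m+b\cdot V^m$. Then
\begin{align*}
\rho\big(c\cdot V^m+(a-c)\cdot V^m\big)&=\rho(c\cdot V^m+a\cdot V^m)=\rho(c\cdot V^m)+m\rho(V),\\
\rho\big(b\cdot V^m+(c-b)\cdot V^m\big)&=\rho(b\cdot V^m+c\cdot V^m)=\rho(b\cdot V^m)+m\rho(V).
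\end{align*}
By \eqref{eq:mult}, the spaces $(a-c)\cdot V^m$ and $(c-b)\cdot V^m$ have rank at most $m\rho(V)$. So the first paragraph applies to $(a,c)$ and to $(c,b)$, and the lemma follows.
\end{proof}

Let $M$ be a free $A$-module. For finite $W\subseteq M$, define
\[
z\in\cl(W)\iff b(z)\in\cl(b(W))\text{ for every $A$-linear }b:M\to A.
\]
For infinite $W$, take the union over its finite subsets. Every finite subset of $M$ lies in some $V^m$. By Lemma~\ref{lem:transfer}(1), the closure there is the pullback of the matroid of $I$ along a generic $a$. So we have a finitary matroid on $M$ whose flats are $K$-subspaces. For $M=A$ it is the original one. Every $A$-linear map $\phi$ of free modules satisfies $\phi(\cl W)\subseteq\cl(\phi W)$.

If $W$ is finite, $y\notin\cl(W)$, and $z\in\cl(W,y)$, put
\[
[z:y]_W=[b(z):b(y)]_{b(W)}\qquad\text{for any $b$ with }b(y)\notin\cl(b(W)).
\]
This is independent of $b$ by Lemma~\ref{lem:transfer}(2). By (L3), we have
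\begin{equation}\label{eq:functorial}
[\phi z:\phi y]_{W'}=[z:y]_W\qquad\text{if }\phi(W)\subseteq\cl(W')\text{ and }\phi y\notin\cl(W').
\end{equation}
In particular, for infinite $W$ we can define the ratio using any sufficiently large finite subset. It remains a seminorm in $z$, and it satisfies \eqref{eq:functorial} and the product rule of (L3).

\begin{defi}
A \emph{presentation} is a pair $Q=(M,W)$, where $M$ is a free $A$-module and $W\subseteq M$. It is \emph{finite} if $M=A^m$ and $W$ is finite. Its elements are those of $M$, its closure is $\cl_Q(F)=\cl(F\cup W)$, and its ratios are taken relative to $W$. The elements of $\cl(W)$ are \emph{null}.

A \emph{morphism} $(M,W)\to(M',W')$ is an $A$-linear map $\phi$ with $\phi(W)\subseteq\cl(W')$. It is an \emph{embedding} if $\phi z\in\cl_{Q'}(\phi F)$ implies $z\in\cl_Q(F)$.
\end{defi}

Morphisms preserve closure. We put $Q/F=(M,W\cup F)$ and $Q\oplus Q'=(M\oplus M',W\cup W')$. Inclusions of summands, projections, the diagonal $Q\to Q\oplus Q$, the sum $Q\oplus Q\to Q$, and multiplication by scalars in $K$ are all morphisms. We drop the subscript from $\cl_Q$ when $Q$ is clear.

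\begin{lemma}\label{lem:glue}
If $y_0\in Q_0$ is not null and $y\in Q$, then $Q\to(Q_0\oplus Q)/\{(y_0,y)\}$ is an embedding.
\end{lemma}
\begin{proof}
Suppose that $(0,z)\in\cl(0\times F,(y_0,y))$ in $Q_0\oplus Q$. If $(0,z)\notin\cl(0\times F)$, then the exchange axiom gives $(y_0,y)\in\cl(0\times F,(0,z))$. Projecting to $Q_0$ would make $y_0$ null. So $(0,z)\in\cl(0\times F)$, and projecting to $Q$ gives $z\in\cl(F)$.
\end{proof}

\subsection{Fractions}

\begin{defi}
A \emph{fraction} is a triple $\xi=(Q_0,y_0,z_0)$, where $y_0\in Q_0$ is not null and $z_0\in\cl(y_0)$. For elements $y,z$ of any presentation $Q$, we write
\[
z\equiv\xi y\qquad\text{if}\qquad(z_0,z)\in\cl((y_0,y))\text{ in }Q_0\oplus Q.
\]
Two fractions are \emph{equivalent} if they define the same relation on every $Q$.
\end{defi}

This relation depends only on $y$ and $z$ modulo null elements, and morphisms preserve it. Projecting to $Q$ shows that it implies $z\in\cl(y)$. The diagonal morphism shows that $z_0\equiv\xi y_0$.

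\begin{lemma}\label{lem:fractions}
Let $z\equiv\xi y$ in $Q$.
\begin{enumerate}
\item If also $z'\equiv\xi y$ in $Q$, then $z-z'$ is null.
\item If $z'\equiv\xi y'$ in $Q'$, then $(z,z')\equiv\xi(y,y')$ in $Q\oplus Q'$.
\item If $y$ is not null, then $(Q,y,z)$ is a fraction equivalent to $\xi$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), we have $(0,z-z')\in\cl((y_0,y))$, so Lemma~\ref{lem:glue} applies.

For (2), put $u=(z_0,z,z')$ and $v=(y_0,y,y')$ in $Q_0\oplus Q\oplus Q'$. Then
\[
u=(z_0,z,0)+(0,0,z')\in\cl\big((y_0,y,0),(0,0,y')\big)=\cl\big(v,(0,0,y')\big).
\]
Similarly, $u\in\cl(v,(0,y,0))$. Suppose that $u\notin\cl(v)$. By exchange,
\[
(0,0,y')\in\cl(v,u)\subseteq\cl(v,(0,y,0)).
\]
Lemma~\ref{lem:glue} gives $(0,y')\in\cl((y,0))$ in $Q\oplus Q'$, so $y'$ is null. The first display then gives $u\in\cl(v)$, a contradiction.

For (3), let $\eta=(Q,y,z)$. If $z'\equiv\xi y'$, then (2) gives $(z,z')\in\cl((y,y'))$, which says that $z'\equiv\eta y'$. Exchanging the two summands gives $z_0\equiv\eta y_0$, so the converse holds by symmetry.
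\end{proof}

Since closure is finitary, part (3) shows that every fraction is equivalent to one with a finite presentation. So the equivalence classes form a set $D$. If $y$ is not null and $z\in\cl(y)$, then there is exactly one $d\in D$ with $z\equiv dy$.

Call a presentation $\Omega$ \emph{complete} if for all $d\in D$ and $y\in\Omega$ there is a $z\in\Omega$ with $z\equiv dy$. Let $\overline\Omega$ be its quotient by the null elements. By Lemma~\ref{lem:fractions}(1), each $d$ defines a map $\overline\Omega\to\overline\Omega$. Quotients of complete presentations are complete. By Lemma~\ref{lem:fractions}(2), so are their finite direct sums, and $d$ acts componentwise.

\begin{lemma}\label{lem:complete}
Every presentation embeds in a complete one.
\end{lemma}
\begin{proof}
Let $y\in Q$, and represent $d$ by a finite fraction $(Q_0,y_0,z_0)$. By Lemma~\ref{lem:glue}, $Q$ embeds in $(Q_0\oplus Q)/\{(y_0,-y)\}$. There $(y_0,0)-(0,y)$ is null, so $(z_0,0)\equiv d(0,y)$. Repeat this step transfinitely for all pairs $(d,y)$, taking unions at limit stages. Since closure is finitary, the resulting map is an embedding. Countably many rounds give a complete presentation.
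\end{proof}

\begin{prop}\label{prop:D}
The set $D$ is a valued skew field over $K$, where the class of $(Q,y,z)$ has valuation $[z:y]$. If $\Omega$ is complete, then $\overline\Omega$ is a $D$-vector space, and closure in $\Omega$ is the preimage of $D$-linear span.
\end{prop}
\begin{proof}
Each $d$ acts $K$-linearly on $\overline\Omega$, because the sum $\Omega\oplus\Omega\to\Omega$ and the scalars are morphisms.

Fix a complete $\Omega$ and an element $y$ that is not null. The map $d\mapsto d\bar y$ is a bijection from $D$ to the image of $\cl(y)$ in $\overline\Omega$. Define $d+d'$, $dd'$, and $\lambda\in K$ to be the elements of $D$ sending $\bar y$ to $d\bar y+d'\bar y$, $d(d'\bar y)$, and $\lambda\bar y$.

Let $y'$ be an element of any complete $\Omega'$, and put $v=(y,y')$. The elements $dv+d'v$, $d(d'v)$, and $\lambda v$ lie in $\cl(v)$. By the definition of $\equiv$, the same three formulas therefore hold at $y'$. Thus $D$ is a $K$-subalgebra of $\operatorname{End}_K\overline\Omega$, and every $\overline{\Omega'}$ is a $D$-module. If $d\neq0$, then $y\in\cl(dy)$ by exchange, so $d$ has a left inverse. Hence $D$ is a skew field.

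If $(Q,y,z)$ and $(Q',y',z')$ are equivalent, then $(Q\oplus Q',(y,y'),(z,z'))$ is a fraction that projects to both. By \eqref{eq:functorial}, $[z:y]=[z':y']$, so $|d|$ is well defined. It is multiplicative by the product rule for ratios. It is ultrametric and extends the valuation of $K$, because ratios are seminorms.

The span of a set lies in its closure. Conversely, let $z\in\cl(y_1,\dots,y_r)$. In $\Omega/\{y_1,\dots,y_{r-1}\}$ we have $z\equiv dy_r$ for some $d$, where we take $d=0$ if $y_r$ is null there. So $z-dy_r\in\cl(y_1,\dots,y_{r-1})$, and we finish by induction on $r$.
\end{proof}

\subsection{The canonical realization}

Embed $(A,\emptyset)$ in a complete presentation $\Omega$. This gives a $K$-linear map $f\mapsto\bar f$ from $A$ to $\overline\Omega$. Let $J$ be the kernel of the induced map $D\otimes A\to\overline\Omega$.

\begin{prop}
The subspace $J$ is a left ideal, and $I=\trop(J)$.
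\end{prop}
\begin{proof}
For $a\in A$, the map $f\mapsto(f,af)$ gives a morphism $A\to A\oplus A\to\Omega\oplus\Omega$. So the vectors $(\bar f,\overline{af})$ with $f\in V$ span a $D$-space of dimension at most $\rho(V)$. This space projects onto the span of the $\bar f$, which has dimension $\rho(V)$. The projection is therefore injective. Thus $\sum d_i\bar f_i=0$ implies $\sum d_i\overline{af_i}=0$, and $J$ is a left ideal.

By Proposition~\ref{prop:D}, $I$ and $\trop(J)$ have the same matroid. Consider a circuit of this matroid, with relation
\begin{equation}\label{eq:relation}
\bar z=d_1\bar y_1+\dots+d_r\bar y_r.
\end{equation}
Then $z\equiv d_iy_i$ in $\Omega/\{y_j:j\neq i\}$. Hence $d_i$ is the class of the fraction $((A,\{y_j:j\neq i\}),y_i,z)$. So $|d_i|$ is the coefficient in \eqref{eq:circuit}, and the two tropical ideals have the same circuits.
\end{proof}

We call $(D,J)$ the \emph{canonical realization} of $I$.

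\begin{prop}\label{prop:universal}
For every realization $(D',J')$ of $I$ there is a unique isometric $K$-embedding $\theta:D\to D'$ with $J'=D'\theta(J)$.
\end{prop}
\begin{proof}
Let $N=(D'\otimes A)/J'$, and let $N_V\subseteq N$ be the $D'$-span of the image of $V$. If $a$ is generic for $V$, then the $D'$-linear map $N_V^m\to N$ given by $a$ has image of dimension $m\rho(V)$. It is therefore injective. So closure and ratios on $A^m$ are those of the corresponding vectors in $N^m$.

Given a finite fraction $\xi=((A^m,W),y,z)$, there is thus a unique $\theta(\xi)\in D'$ such that $z-\theta(\xi)y$ lies in the span of $W$ in $N^m$. It satisfies $|\theta(\xi)|=|\xi|$. In any finite presentation $(A^{m_1},W_1)$, the relation $z_1\equiv\xi y_1$ says exactly that $z_1-\theta(\xi)y_1$ lies in the span of $W_1$. So $\theta$ is well defined on $D$, and it fixes $K$.

Finitely many steps of Lemma~\ref{lem:complete} produce a finite presentation containing an element $y$ that is not null, together with $dy$, $d'y$, and $d(d'y)$. Hence $\theta$ preserves sums and products. It carries each relation \eqref{eq:relation} to the corresponding relation in $N$. These relations span $J$ and $J'$, so $J'=D'\theta(J)$.

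Any embedding with this property is determined on the coefficients in \eqref{eq:relation}. It remains to show that the skew field $D_0$ generated by $K$ and these coefficients is $D$. With respect to a basis of the matroid, every $\bar f$ has coordinates in $D_0$. For $\xi$ as above, the morphism $(A^m,W)\to\Omega^m/W$ shows that $\bar z-\xi\bar y$ lies in the $D$-span of $W$. The first paragraph, applied to $(D,J)$, shows that $\bar y$ does not. So $\xi$ is uniquely determined by a linear system over $D_0$, and $\xi\in D_0$.
\end{proof}

\begin{prop}\label{prop:pappus}
The skew field $D$ is commutative if and only if $I$ is Pappian.
\end{prop}
\begin{proof}
If $D$ is a field, then $I$ is Pappian by Pappus's theorem. Otherwise, Lemma~\ref{lem:nonpappus} gives a non-Pappus configuration in $D^3$, and hence in $\overline\Omega{}^3$. Write $\Omega^3=(M,W)$, and lift its nine points to $M$. Their closure relations are unchanged if we replace $W$ by a sufficiently large finite subset $W_0$. The nine points and $W_0$ lie in some $V^m$. Apply an $a$ that is generic for $V$. We obtain nine elements of $A$ that form the non-Pappus matroid after $a\cdot W_0$ is contracted.
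\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Description of the analytic Hilbert scheme}\label{sec:hilb}

From now on $R=K[x_0,\dots,x_n]$, and $X\subseteq\PP^n_K$ is a closed subscheme with homogeneous ideal $\fa$.

\begin{defi}
A universal tropical ideal $I$ on $R$ is \emph{homogeneous} if $\rho(R_{\leq d})=\sum_{j\leq d}\rho(R_j)$ for all $d$. Its \emph{Hilbert function} is $d\mapsto\rho(R_d)$. It \emph{lies on $X$} if every element of $\fa$ is a loop. A \emph{tropical subscheme of $X$} is a saturated homogeneous universal tropical ideal that lies on $X$.
\end{defi}

In a graded $D[x]$-module, the homogeneous components of a finite-dimensional submodule span a finite-dimensional graded submodule. In particular, over a field, a homogeneous ideal is saturated in our sense exactly when it is saturated in the usual sense.

\begin{lemma}\label{lem:homog}
Let $I$ be homogeneous and lie on $X$, and let $(D,J)$ realize $I^\sharp$. Then $J$ is homogeneous and saturated, and it contains $\fa$. The Hilbert functions of $I$ and $D[x]/J$ agree in large degrees.
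\end{lemma}
\begin{proof}
The ideal $J$ contains $\fa$, and it is saturated by Theorem~\ref{thm:sat}. Let $c$ be the colength of $I\subseteq I^\sharp$. For every $d$ we have
\[
\sum_{j\leq d}\rho(R_j)-c\ \leq\ \rho^\sharp(R_{\leq d})\ \leq\ \sum_{j\leq d}\rho^\sharp(R_j)\ \leq\ \sum_{j\leq d}\rho(R_j).
\]
So $\rho^\sharp(R_j)=\rho(R_j)$ for all large $j$.

The same inequalities show that $J_0=\bigoplus_jJ\cap D[x]_j$ has codimension at most $c$ in $J$. The homogeneous components of $J/J_0$ span a finite-dimensional submodule of $D[x]/J_0$. Since $J$ is saturated, its image in $D[x]/J$ is zero. Hence $J$ is homogeneous.
\end{proof}

Let $H=\Hilb_P(X)$. A point $p\in H$ gives a saturated homogeneous ideal $J_p\subseteq\kappa(p)[x]$. Let $d_P$ be the Gotzmann number of $P$. For $d\geq d_P$, the spaces $(\kappa(p)[x]/J_p)_d$ are the fibers of a quotient bundle of $R_d\otimes\mathcal O_H$ of rank $P(d)$, and this quotient embeds $H$ as a closed subscheme of a Grassmannian \cite{Got78}.

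When $S=\T$, we topologize the set of Pappian tropical subschemes with Hilbert polynomial $P$ by their tropical Pl\"ucker coordinates. Let $E$ be a finite spanning set of $R_{d_P}\oplus\dots\oplus R_e$, consisting of nonzero elements. By Theorem~\ref{thm:main} and Lemma~\ref{lem:homog}, the valuated matroid $I|_E$ has rank $P(d_P)+\dots+P(e)$. Its basis valuation is a point of a tropical projective space. We take the coarsest topology that makes all these maps continuous, as $e$ and $E$ vary.

\begin{theorem}\label{thm:hilb}
The assignment $(p,|\cdot|)\mapsto\trop(J_p)$ is a bijection between
\begin{enumerate}
\item points $p\in H$ equipped with a valuation $\kappa(p)\to S$ extending that of $K$, and
\item Pappian tropical subschemes of $X$ with Hilbert polynomial $P$.
\end{enumerate}
If $S=\T$ and $K$ is complete, then it is a homeomorphism from $H^{\mathrm{an}}$.
\end{theorem}
\begin{proof}
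The ideal $\trop(J_p)$ is of the stated kind by Theorem~\ref{thm:sat}(3). Conversely, let $I$ be as in (2), with canonical realization $(D,J)$. Then $D$ is a field, and $J$ defines a $D$-point of $H$ by Lemma~\ref{lem:homog}. This gives a point $p$ and an embedding $\kappa(p)\to D$ with $J=DJ_p$. For the induced valuation on $\kappa(p)$ we have $\trop(J_p)=I$.

Now start with $(p,|\cdot|)$, and apply this construction to $I=\trop(J_p)$. Proposition~\ref{prop:universal} gives an isometric embedding $\theta:D\to\kappa(p)$ that takes the $D$-point $J$ to the tautological $\kappa(p)$-point. So the $D$-point lies over $p$, and the composite $\kappa(p)\to D\to\kappa(p)$ is the identity. We therefore recover $(p,|\cdot|)$.

Let $S=\T$. The Pl\"ucker coordinates of $\trop(J_p)|_E$ are the absolute values of sections of a determinant line bundle on $H$, and these sections have no common zero. So the bijection is continuous. Since $H^{\mathrm{an}}$ is compact, it suffices to show that the target is Hausdorff. For this we show that the restrictions $I|_E$ separate points.

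Given $I_1=\trop(J_{p_1})$ and $I_2=\trop(J_{p_2})$, choose a nonzero $t\in R_1$ that is a nonzerodivisor modulo both ideals. This is possible because $K$ is infinite. Then $\varphi\in I_i$ if and only if $\chi^{t^{d_P}}\varphi\in I_i$. The latter element is supported on one of the sets $E$. So $I_1=I_2$ if all their restrictions agree.
\end{proof}

\begin{remark}
Suppose that $K$ has a nontrivial real valuation. The points of the adic analytification of $H$ are equivalence classes of pairs as in (1), where $S$ varies and the valuation is continuous on $K$; compare \cite[Appendix~D]{FM22}. Thus every adic point of $H$ is also given by a Pappian tropical subscheme, and $D$ is the residue field of the underlying point of $H$.
\end{remark}

\section{Relative realizability in a finite embedding}\label{sec:finite}

In this section $K$ has a real valuation. For a left ideal $\mathfrak b$ of a polynomial ring, we write $\tmon(\mathfrak b)$ for its usual tropicalization, which uses only the ordinary monomials. For a tropical ideal $I\subseteq\T[x]$, let $\mathcal V(I)$ be its variety in the torus $(\T^\times)^{n+1}$.

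For a finite set $F\subseteq R\setminus\{0\}$, put
\[
\fa_F=\fa+(y_f-f:f\in F)\ \subseteq\ K[x,\,y_f:f\in F].
\]
A tropical ideal $\cI\subseteq\T[x,y]$ has \emph{type $(X,F,h)$} if it contains $\tmon(\fa_F)$ and $\cI\cap\T[x]$ is homogeneous with Hilbert function $h$.

\begin{example}\label{ex:type}
Let $J\subseteq D[x]$ be a homogeneous left ideal that contains $\fa$ and whose quotient has Hilbert function $h$. Then $\cI=\tmon(J+(y_f-f:f\in F))$ has type $(X,F,h)$, and $\cI\cap\T[x]=\tmon(J)$. If $D$ is a field, then $\cI$ is Pappian.\hfill$\diamondsuit$
\end{example}

\begin{theorem}\label{thm:finite}
Let $h$ be the Hilbert function of a graded quotient of $R$, and let $P$ be its Hilbert polynomial. For every sufficiently large $e$ there is a finite set $F$ with the following property. If $\cI$ is Pappian of type $(X,F,h)$ and $I=\cI\cap\T[x]$, then there are a real-valued extension $L/K$ and a subscheme $Z\subseteq X_L$ with Hilbert polynomial $P$, whose ideal $J_Z$ satisfies
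\[
I_e=\tmon(J_Z)_e\qquad\text{and}\qquad\mathcal V(I)=\mathcal V(\tmon(J_Z)).
\]
\end{theorem}
\begin{proof}
Take $e\geq d_P$ with $h(e)=P(e)$. Subschemes with Hilbert polynomial $P$ have only finitely many Hilbert functions, as these agree with $P$ from degree $d_P$ on. So for large $e$, Lemma~\ref{lem:bound} shows that the first equality implies the second.

Suppose that for every finite $F$ there is a Pappian $\cI_F$ of type $(X,F,h)$ for which no $Z$ satisfies the first equality. Choose an ultrafilter on the set of all $F$ that contains $\{F:F\supseteq F_0\}$ for each $F_0$. Let $S$ be the corresponding ultrapower of $\T$. It is a totally ordered semifield, and $K$ is valued in $S$ through the diagonal map. Define
\[
I^*=\Big\{\sum_f(c_{f,F})_F\,\chi^f\in S[R]\ :\ \sum_fc_{f,F}\,y_f\in\cI_F\text{ for almost all }F\Big\}.
\]
Elimination does not enlarge the union of two supports, so $I^*$ is a tropical linear space. It contains $I_R$, and the elements of $\fa$ are loops, because $\fa_F$ contains the corresponding linear forms in the $y_f$.

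We use the following instance of elimination. Suppose that a tropical ideal contains a sum $\mu+\mu'$ of two monomials, and an element $\varphi$ that involves $\mu$ but not $\mu'$. Then it contains the result of replacing $\mu$ by $\mu'$ in $\varphi$. Applying this to the binomials $y_ay_f+y_{af}$ shows that $I^*$ is an ideal. Applying it to $y_{x^u}+x^u$ shows that, on ordinary monomials, $I^*$ is the ultraproduct of the ideals $\cI_F\cap\T[x]$. So $I^*$ is a homogeneous universal tropical ideal that lies on $X$ and has Hilbert function $h$. It is Pappian, because each finite restriction of its matroid occurs in almost all $\cI_F$.

Apply Theorems~\ref{thm:sat} and~\ref{thm:main} and Lemma~\ref{lem:homog} over $S$. They show that $(I^*)^\sharp$ is the tropicalization of a subscheme of $X_D$ with Hilbert polynomial $P$, where $D$ is a field valued in $S$. Both $I^*$ and $(I^*)^\sharp$ have rank $P(e)$ on $R_e$, so they agree there by (L2).

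Let $C$ be the affine cone over $H$ in its degree $e$ Pl\"ucker embedding. Let $p_F$ be the tropical Pl\"ucker vector of $(\cI_F\cap\T[x])_e$, scaled so that one fixed coordinate is $1$ for almost all $F$. We have shown that $(p_F)_F$ is the coordinatewise valuation of a point of $C(D)$.

The ideal of $C$ has a finite tropical basis $g_1,\dots,g_r$ \cite[Section~5]{MR18}. By the fundamental theorem of tropical geometry \cite{Pay09}, a vector over $\T$ is the valuation of a point of $C$ over some real-valued extension of $K$ exactly when it satisfies the following condition: for each $i$, the largest term of the tropicalization of $g_i$ at that vector is zero or occurs twice.

This is a finite condition. It holds for $(p_F)_F$ over $S$, because the $g_i$ vanish on $C(D)$. So it holds for almost all $p_F$. Each such $p_F$ comes from a point of $H$ over a real-valued extension of $K$, contrary to the choice of $\cI_F$.
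\end{proof}

\begin{coro}\label{coro:relative}
Fix $X$ and $P$, and let $h_1,\dots,h_s$ be the Hilbert functions of subschemes of $\PP^n$ with Hilbert polynomial $P$. There is a finite set $F$ such that the following are equivalent for every $\Sigma\subseteq(\T^\times)^{n+1}$.
\begin{enumerate}
\item We have $\Sigma=\mathcal V(\tmon(J_Z))$ for a subscheme $Z\subseteq X_L$ with Hilbert polynomial $P$, over a real-valued extension $L/K$.
\item We have $\Sigma=\mathcal V(\cI\cap\T[x])$ for a Pappian tropical ideal $\cI$ of some type $(X,F,h_i)$.
\end{enumerate}
\end{coro}
\begin{proof}
Take the union of the sets that Theorem~\ref{thm:finite} gives for the $h_i$. Restricting $\cI$ to the variables of a subset $F'\subseteq F$ gives a Pappian ideal of type $(X,F',h_i)$, so (2) implies (1). The converse is Example~\ref{ex:type}.
\end{proof}

\section{Tropical lines on hypersurfaces}\label{sec:lines}

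In this section $K$ is algebraically closed. A \emph{tropical line on $X$} is a tropical subscheme of $X$ with Hilbert polynomial $d+1$. We do not require it to be Pappian.

\begin{theorem}\label{thm:cubic}
The tropical lines on a smooth cubic surface $X\subseteq\PP^3$ are exactly the tropicalizations of its $27$ lines.
\end{theorem}
\begin{proof}
These $27$ tropicalizations are distinct by Theorem~\ref{thm:hilb}. Let $(D,J)$ realize an arbitrary tropical line. As over a field, $D[x]$ is left Noetherian, and its finitely generated graded modules have Hilbert polynomials.

Consider such a module whose Hilbert polynomial is monic of degree $k\in\{0,1\}$. Define its \emph{pure quotient} by dividing out the largest graded submodule whose Hilbert polynomial has degree less than $k$. A form in $R$ acts on the pure quotient either injectively or as zero. Indeed, the coefficients of $d^k$ for its kernel and image are nonnegative integers with sum $1$. So the annihilator of the pure quotient in $R$ is a homogeneous prime.

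Let $N$ be the pure quotient of $D[x]/J$, with annihilator $\fp\supseteq\fa$. As $N$ is a quotient of $D\otimes R/\fp$, the prime $\fp$ defines either a curve or $X$.

\smallskip\noindent\underline{Case 1}: $\fp$ defines a curve. The ring $D\otimes R/\fp$ is a domain, because its elements are $D$-valued functions on the $K$-points of an irreducible variety and have Zariski closed zero sets. So every proper graded quotient of this left module has bounded Hilbert function. Hence $N=D\otimes R/\fp$, and the curve has degree $1$. The kernel of $D[x]/J\to N$ then has Hilbert polynomial $0$, so it vanishes by saturation. Thus $J=D\otimes\fp$ is the ideal of one of the $27$ lines.

\smallskip\noindent\underline{Case 2}: $\fp=\fa$. Call a line of $X$ with ideal $\mathfrak l$ \emph{marked} if $N/\mathfrak lN$ is infinite-dimensional. Let $g$ be the equation of a tritangent plane. It acts injectively on $N$, so $N/gN$ has Hilbert polynomial $1$. The annihilator $\fq$ of its pure quotient is a point of the scheme $X$, not necessarily closed, that lies in the plane. A line in the plane is marked exactly when it contains $\fq$. So at least one of the three lines is marked.

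Let $N_\fq$ be the degree zero part of the homogeneous localization of $N$ at $\fq$. It is a torsion-free module over the local ring $(\mathcal O_{X,\fq},\fm)$. Writing $g$ also for a local equation of the plane section, we have $\fm N_\fq=gN_\fq\neq N_\fq$. If $\fq$ lay on two of the lines, then $g=f_1f_2$ with $f_1,f_2\in\fm$. We would get $f_1N_\fq\subseteq f_1f_2N_\fq$, and hence $N_\fq=f_2N_\fq\subseteq\fm N_\fq$, which is false.

So each of the $45$ tritangent planes contains exactly one marked line. Each line lies in five of these planes, so there are nine marked lines. They are pairwise disjoint, since two lines that meet span a tritangent plane. Nine disjoint $(-1)$-curves are independent in $\operatorname{Pic}X$, which has rank $7$. Hence this case does not occur.
\end{proof}

Our last construction uses the linearization of a ternary form by a Clifford algebra, as studied in \cite{VdB87,KL}.

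\begin{theorem}\label{thm:phantom}
Let $K$ be complete for a nontrivial real valuation, and let $m\geq2$ be invertible in $K$. Let $G$ be a form of degree $m$ whose coefficients are sufficiently close to those of
\[
G_0=x_0^m-x_1^{m-1}x_3-x_2^{m-1}x_4.
\]
Then the hypersurface $G=0$ in $\PP^4$ has a tropical line with Hilbert function $d+1$ that is not Pappian.
\end{theorem}
\begin{proof}
Let $\zeta$ be a primitive $m$th root of unity, and let $B=K\langle u,v\rangle/(vu-\zeta uv)$. The Gauss norm $|\sum c_{ij}u^iv^j|=\max|c_{ij}|$ is multiplicative, because the reduction of $B$ is a domain. The elements $\alpha=u^m$ and $\beta=v^m$ are central. The $u^iv^j$ with $0\leq i,j<m$ form an orthonormal basis of $B$ over $K[\alpha,\beta]$.

Let $L$ be the completion of $K(\alpha,\beta)$, and put $D=L\otimes_{K[\alpha,\beta]}B$. The norm extends to $D$ and is multiplicative by continuity. So the symbol algebra $D$ is a valued skew field of degree $m$ over its center $L$.

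Consider the reduced characteristic polynomial
\[
\Phi(b,c)=\operatorname{Nrd}(x_0-bx_1-cx_2),\qquad b,c\in D.
\]
This is a polynomial map over $L$ from $D^2$ to the affine space of ternary forms of degree $m$ that are monic in $x_0$. For $\ell=ux_1+vx_2$, the $\zeta$-binomial formula gives $\ell^m=\alpha x_1^m+\beta x_2^m$. It also shows that $1,\ell,\dots,\ell^{m-1}$ are linearly independent over $L(x_1,x_2)$. Hence
\[
\Phi(u,v)=x_0^m-\alpha x_1^m-\beta x_2^m=G_0(x_0,x_1,x_2,\alpha x_1,\beta x_2).
\]
The adjugate of $x_0-\ell$ is
\[
\Lambda=\sum_{j<m}x_0^{m-1-j}\ell^j=\sum_{i+k<m}\binom{i+k}{i}_{\!\zeta}u^iv^k\,x_0^{m-1-i-k}x_1^ix_2^k.
\]
These Gaussian binomial coefficients are nonzero, so the coefficients of $\Lambda$ are linearly independent over $L$. The reduced trace pairing is nondegenerate. Thus $\operatorname{Trd}(\Lambda b')$ runs through all ternary forms of degree $m-1$ as $b'$ runs through $D$. It follows that the derivative
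\[
d\Phi_{(u,v)}(b',c')=-x_1\operatorname{Trd}(\Lambda b')-x_2\operatorname{Trd}(\Lambda c')
\]
is surjective.

Now apply the implicit function theorem over $L$. If $G$ is close to $G_0$, then $G(x_0,x_1,x_2,\alpha x_1,\beta x_2)$ is a scalar multiple of $\Phi(b,c)$ for some $(b,c)$ close to $(u,v)$. In particular, we can arrange that $bc\neq cb$.

Let $J\subseteq D[x]$ be the left ideal generated by
\[
x_0-bx_1-cx_2,\qquad x_3-\alpha x_1,\qquad x_4-\beta x_2.
\]
Division with remainder gives $D[x]/J\cong D[x_1,x_2]$. So $J$ is saturated and has Hilbert function $d+1$. The Cayley--Hamilton theorem gives $G\in J$. Thus $\trop(J)$ is a tropical line on the hypersurface. By Proposition~\ref{prop:universal}, the circuit coefficients $b$ and $c$ lie in the image of its canonical skew field. So $\trop(J)$ is not Pappian, by Proposition~\ref{prop:pappus}.
\end{proof}

\begin{example}
The forms $G$ in Theorem~\ref{thm:phantom} are Zariski dense. For $m\geq6$, a general hypersurface of degree $m$ in $\PP^4$ is smooth and contains no line. So there is a smooth $X$ with no line over any extension of $K$ that, by Example~\ref{ex:type}, has a tropical ideal of type $(X,F,d+1)$ for every $F$.

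For $m=5$ in characteristic zero, we obtain quintic threefolds with exactly $2875$ lines. They have exactly $2875$ Pappian tropical lines, together with others that are not Pappian.\hfill$\diamondsuit$
\end{example}

\appendix
\section{The non-Pappus matroid}

The non-Pappus matroid is the simple matroid of rank three on nine points $A_i,B_i,C_i$, for $1\leq i\leq3$. Its collinear triples are $A_1A_2A_3$, $B_1B_2B_3$, and the six triples $A_iB_jC_k$ with $i,j,k$ distinct. The following fact is classical; see \cite{Ing71}. We include the computation because we need it for every noncommutative skew field.

\begin{lemma}\label{lem:nonpappus}
The non-Pappus matroid is representable over every noncommutative skew field.
\end{lemma}
\begin{proof}
Choose $a,b$ with $ab\neq ba$, and put $r=(a-1)^{-1}$ and $s=(b-1)^{-1}$. Take the row vectors
\[
\begin{array}{lll}
A_1=(1,0,0),&A_2=(1,0,1),&A_3=(1,0,a),\\
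B_1=(0,1,0),&B_2=(0,1,1),&B_3=(0,1,b),\\
C_1=(r,s,1+r+s),&C_2=(a^{-1},b^{-1},1),&C_3=(1,1,1).
\end{array}
\]
The eight required triples are collinear. No $C_i$ lies on $A_1A_2$ or $B_1B_2$. It follows that the points are distinct and that none of the eight lines contains a fourth point.

It remains to consider the triples $A_iB_iC_i$ and $C_1C_2C_3$. Collinearity of the first three would give, respectively,
\[
1+r+s=0,\qquad a^{-1}+b^{-1}=1,\qquad a+b=1.
\]
Each of these forces $ab=ba$. If the $C_i$ were collinear, they would annihilate a nonzero column vector $(p,q,-p-q)$. With $\sigma=1-a^{-1}$ and $\tau=1-b^{-1}$, this means
\[
\sigma p+\tau q=0,\qquad\tau^{-1}p+\sigma^{-1}q=0.
\]
So $\sigma^{-1}\tau=\tau\sigma^{-1}$, which again forces $ab=ba$.
\end{proof}

\section{A degree bound for tropical varieties}

\begin{lemma}\label{lem:bound}
For each function $h$ there is an $e_0$ with the following property. If $I\subseteq\T[x]$ is a homogeneous tropical ideal with Hilbert function $h$ and $e\geq e_0$, then $\mathcal V(I)$ is the common tropical zero set of the elements of $I_e$.
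\end{lemma}
\begin{proof}
A point $w$ lies outside $\mathcal V(I)$ exactly when $\inn_w(I)\subseteq\B[x]$ contains a monomial. This initial ideal is a tropical ideal with Hilbert function $h$, and $\inn_w(I)_e=\inn_w(I_e)$ \cite[Section~3]{MR18}. So it suffices to show that a homogeneous tropical ideal $I\subseteq\B[x]$ that contains a monomial contains one whose degree is bounded in terms of its Hilbert function $h$.

We use the standard reverse lexicographic argument of Bayer and Stillman. In the order with $x_i$ last, a form is divisible by $x_i^k$ whenever its leading monomial is. So $\inn(I:x_i^k)=\inn(I):x_i^k$. Passing to initial ideals preserves Hilbert functions, and there are only finitely many monomial ideals with Hilbert function $h$ \cite{Mac01}. Hence $I:x_i^\infty=I:x_i^k$ with $k$ bounded in terms of $h$. Moreover, the Hilbert function of this tropical ideal lies in a finite set depending only on $h$.

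Applying this for $i=0,\dots,n$ in turn gives $I:(x_0\cdots x_n)^\infty=I:\mu$ for a monomial $\mu$ of bounded degree. If $I$ contains a monomial, then the left side is the unit ideal, so $\mu\in I$.
\end{proof}

\end{document}
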